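\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}

\title[THE G.C.D. INEQUALITY FOR ALMOST UNITS]{A SHORT PROOF OF THE GREATEST COMMON DIVISOR INEQUALITY FOR POLYNOMIALS IN ALMOST UNITS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiao's upper bound for the greatest common divisor of two coprime polynomials $f,g$ in $n$ variables evaluated at almost $S$-units. One lemma of linear algebra and one appeal to Schmidt's Subspace Theorem treat the places inside and outside $S$ together. The constant $6(\deg f+\deg g)n^2$ in the bound improves to $4\sqrt{n}\max\{\deg f,\deg g\}$.
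\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Levin showed that coprime polynomials seldom take values with a large common factor on a finitely generated subgroup of a torus. (Heights and the generalized $\log\gcd$ are recalled in Section \ref{prelim}.)

\begin{Th}[Levin \cite{Le}]\label{levin}
Let $f,g\in\bar{\mathbb{Q}}[x_1,\ldots,x_n]$ be nonconstant and coprime, and suppose that one of them is nonzero at the origin. Given a finitely generated subgroup $\Gamma$ of $\Gm^n(\bar{\mathbb{Q}})$ and $\epsilon>0$, the points $\bu=(u_1,\ldots,u_n)\in\Gamma$ with
$$\log\gcd(f(\bu),g(\bu))\geq\epsilon\max_i h(u_i)$$
lie in finitely many translates of proper algebraic subgroups of $\Gm^n$.
\end{Th}

Xiao \cite{Xi} extended this inequality to points that are only close to being $S$-units. Throughout, $k$ is a number field, and $S$ is a finite set of places of $k$ that includes the archimedean ones.

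\begin{Def}[Xiao \cite{Xi}]
For $\bu\in\Gm^n(k)$, write $1/\bu=(1/u_1,\ldots,1/u_n)$ and
$$h_{\bar S}(\bu)=\sum_{v\notin S}\bigl(\lambda_v(\bu)+\lambda_v(1/\bu)\bigr).$$
The points with $h_{\bar S}(\bu)\leq\delta h(\bu)$ are the \emph{almost $(S,\delta)$-units}. They form the set $\Gm^n(k)_{S,\delta}$.
\end{Def}

Our aim is a short proof of Xiao's main theorem, in the following sharper form. Here $\log\gcd_{\bar S}$ is the contribution to $\log\gcd$ of the places outside $S$.

\begin{Th}\label{main}
Let $f,g\in k[x_1,\ldots,x_n]$ be coprime, with $d=\max\{\deg f,\deg g\}\geq1$, and let $0<\delta<1$. There is a proper Zariski closed subset $Z\subset\Gm^n$ such that every $\bu\in\Gm^n(k)_{S,\delta}\setminus Z$ satisfies
$$\log\gcd\nolimits_{\bar S}(f(\bu),g(\bu))<4d\sqrt{n\delta}\,h(\bu).$$
If $f$ or $g$ is nonzero at the origin, the same holds with $\log\gcd$ in place of $\log\gcd_{\bar S}$.
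\end{Th}

Since $h(\bu)\leq\sum_i h(u_i)$, the second assertion contains \cite[Theorem 1.4]{Xi}, where the bound is
$$6(\deg f+\deg g)\,n^2\,\delta^{1/2}\sum_{i=1}^n h(u_i).$$
The qualitative statements \cite[Theorem 1.3 and Corollary 3.4]{Xi} follow at once. These are the inequalities that Xiao applies to linear recurrence sequences; we do not revisit those applications.

\begin{Cor}\label{eps}
Let $f,g$ be as in Theorem \ref{main} and let $\epsilon>0$. There are $\delta>0$ and a proper Zariski closed subset $Z\subset\Gm^n$ such that every $\bu\in\Gm^n(k)_{S,\delta}\setminus Z$ satisfies
$$\log\gcd\nolimits_{\bar S}(f(\bu),g(\bu))<\epsilon\max_i h(u_i).$$
If $f$ or $g$ is nonzero at the origin, the same holds with $\log\gcd$ in place of $\log\gcd_{\bar S}$.
\end{Cor}

We obtain Theorem \ref{main} by choosing the parameter $m$ in an inequality for arbitrary rational points.

\begin{Th}\label{param}
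Let $f,g,d$ be as in Theorem \ref{main} and let $m\geq2d$ be an integer. There is a proper Zariski closed subset $Z\subset\Gm^n$ such that every $\bu\in\Gm^n(k)\setminus Z$ satisfies
$$\log\gcd\nolimits_{\bar S}(f(\bu),g(\bu))<\frac{2nd^2}{m}\,h(\bu)+m\,h_{\bar S}(\bu).$$
If $f$ or $g$ is nonzero at the origin, the same holds with $\log\gcd$ in place of $\log\gcd_{\bar S}$.
\end{Th}

\subsection{Background}
The subject began with the bound of Bugeaud, Corvaja and Zannier \cite{BCZ} for $\gcd(a^n-1,b^n-1)$. It was extended to $\gcd(u-1,v-1)$ for $S$-units $u,v$ in \cite{CZ03,HL}, and to numbers near $S$-units by Luca \cite{Lu}. Corvaja and Zannier \cite{CZ05} proved Theorem \ref{levin} for $n=2$, and Silverman \cite{Si} related such bounds to Vojta's conjecture for blowups. Among later developments are a version with moving targets \cite{GW}, versions for integral points on other varieties \cite{WY,WX}, and Noubissie's bounds for the number and degrees of the exceptional hypersurfaces in Xiao's theorem \cite{No}.

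Xiao's proof, which follows Levin's, has two separate halves. For the places outside $S$, the Subspace Theorem is applied to a space $V$ of polynomials of bounded degree in the ideal $(f,g)$. The linear forms come from a greedily chosen monomial basis of the quotient by $V$, and their size is controlled by a Hilbert function computation \cite[Lemmas 3.1 and 3.2, Theorem 3.3]{Xi}. For the places in $S$, the Subspace Theorem is applied again, to a different space, with forms built from powers of $f$ \cite[Theorem 3.5]{Xi}.

We keep Levin's idea of working with $V$, but use only linear forms of the shape (monomial)$\cdot f$ and (monomial)$\cdot g$. At each $v\in S$ we select a basis of this shape according to the monomial of $f$ or $g$ that is $v$-adically largest at $\bu$. The product of the basis elements is then given by an exact formula, which replaces the quotient space, the greedy construction and the Hilbert function estimates. Moreover, each basis element is divisible by $f$ or $g$, so the contribution of $S$ to the G.C.D. appears in the same inequality, and the second half of the proof is no longer needed.

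The basis itself is not new. Its homogeneous version is due to Levin and Wang \cite[Lemma 2.11]{LW}, who combine it with weight orders on monomials to estimate the vanishing of a Wronskian in Nevanlinna theory. The linear forms to which they apply the second main theorem still come from the greedy construction \cite[proof of Theorem 3.1]{LW}. Our observation is that their basis can serve as the system of linear forms, and that it then does the work of both halves of the proof.

Section \ref{prelim} fixes notation and states the two results we quote, the theorems of Northcott and Schmidt. Section \ref{proofs} contains the proofs.

\section{Preliminaries}\label{prelim}

\subsection{Absolute values and heights}
Let $M_k$ be the set of places of $k$. For $v\in M_k$ above the place $p$ of $\mathbb{Q}$, we normalize $|\cdot|_v$ to restrict to $|\cdot|_p^{[k_v:\mathbb{Q}_p]/[k:\mathbb{Q}]}$ on $\mathbb{Q}$. Each $|\cdot|_v$ satisfies the triangle inequality, and the product formula $\sum_{v}\log|x|_v=0$ holds for $x\in k^*$.

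For a nonzero vector $P=(P_1,\ldots,P_N)\in k^N$, put
$$\|P\|_v=\max_j|P_j|_v,\qquad h([P])=\sum_{v\in M_k}\log\|P\|_v.$$
For $\bu\in\Gm^n(k)$, put
$$\lambda_v(\bu)=\log\max\{1,|u_1|_v,\ldots,|u_n|_v\},\qquad h(\bu)=\sum_{v\in M_k}\lambda_v(\bu).$$
The case $n=1$ defines $h(u_i)$, and $h(\bu)\leq\sum_ih(u_i)$. Monomials always have coefficient $1$. We shall often use that a monomial $\nu$ satisfies
$$\log|\nu(\bu)|_v\leq(\deg\nu)\,\lambda_v(\bu).$$

Northcott's theorem says that only finitely many $\bu\in\Gm^n(k)$ have $h(\bu)$ below any given bound. We use the Subspace Theorem in its standard form \cite[Theorem 7.2.2]{BG}.

\begin{Th}[Schmidt's Subspace Theorem]\label{sub}
Let $N\geq2$ and $\epsilon>0$. For each $v\in S$, let $L_{v,1},\ldots,L_{v,N}$ be linearly independent linear forms in $N$ variables over $k$. There is a finite union of proper linear subspaces of $k^N$ outside which every $P\in k^N$ has all $L_{v,j}(P)\neq0$ and satisfies
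$$\frac1N\sum_{v\in S}\sum_{j=1}^N\log\frac{\|P\|_v}{|L_{v,j}(P)|_v}\leq(1+\epsilon)\,h([P]).$$
\end{Th}

\subsection{Generalized greatest common divisors}
For real $t$, write $t^-=\min\{0,t\}$. For $\alpha,\beta\in k$, not both zero, set
$$\log\gcd(\alpha,\beta)=-\sum_{v\in M_k}\bigl(\log\max\{|\alpha|_v,|\beta|_v\}\bigr)^-.$$
Restricting the sum to $v\notin S$ defines $\log\gcd_{\bar S}(\alpha,\beta)$.

\section{Diophantine Approximation}\label{proofs}

Fix $f,g,d,m$ as in Theorem \ref{param}. Both $f$ and $g$ are nonzero, since they are coprime and $d\geq1$. Let $\cM$ and $\cM'$ be the sets of monomials in $x_1,\ldots,x_n$ of degree at most $m-d$ and at most $m-2d$, respectively. Let $V$ be the $k$-span of $f\cM\cup g\cM$, and put
$$a=\#\cM=\binom{m-d+n}{n},\qquad b=\#\cM'=\binom{m-2d+n}{n},\qquad N=2a-b.$$
We have
$$\frac ba=\prod_{i=1}^n\Bigl(1-\frac{d}{m-d+i}\Bigr)\geq1-\frac{nd}{m-d+1},$$
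that is, $(m-d+1)(a-b)\leq nda$. Adding $d(a-b)\leq nd(a-b)$ gives $(m+1)(a-b)\leq ndN$, so
\begin{equation}\label{count}
0\leq1-\frac bN=\frac{2(a-b)}{N}\leq\frac{2nd}{m+1}.
\end{equation}
Finally, let
$$w=\prod_{\nu\in\cM}\nu\prod_{\nu\in\cM\setminus\cM'}\nu.$$
This is a monomial of degree at most $Nm$.

\begin{Lemma}[cf. {\cite[Lemma 2.11]{LW}}]\label{basis}
Take any total order on monomials that is preserved by multiplication, and let $\mu$ be the largest monomial occurring in $f$. Then the $N$ polynomials
$$\nu f\quad(\nu\in\cM),\qquad\qquad\nu g\quad(\nu\in\cM\setminus\mu\cM')$$
form a basis of $V$, and their product is $f^ag^{a-b}w/\mu^b$. The same is true with $f$ and $g$ interchanged.
\end{Lemma}

\begin{proof}
As $f$ and $g$ are coprime, the solutions of $pf+qg=0$ with $\deg p,\deg q\leq m-d$ are the pairs $(p,q)=(-rg,rf)$ with $\deg r\leq m-2d$. Hence $\dim V=2a-b=N$. If $r\neq0$, the largest monomial of $q=rf$ is $\mu$ times the largest monomial of $r$, so it lies in $\mu\cM'$. Thus no nontrivial relation involves only the listed polynomials. Since $\mu\cM'\subset\cM$, there are $N$ of them, so they form a basis. The formula for the product follows from $\prod_{\nu\in\mu\cM'}\nu=\mu^b\prod_{\nu\in\cM'}\nu$.
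\end{proof}

\begin{proof}[Proof of Theorem \ref{param}]
Choose $\epsilon>0$ so small that
\begin{equation}\label{choice}
\frac{2nd^2}{m+1}+\epsilon m<\frac{2nd^2}{m}.
\end{equation}
Call a basis of $V$ \emph{admissible} if it is contained in $f\cM\cup g\cM$. Fix one, $\phi_1,\ldots,\phi_N$, and for $\bu\in\Gm^n(k)$ put $P=(\phi_1(\bu),\ldots,\phi_N(\bu))$.

The elements of any admissible basis are linearly independent linear forms in $\phi_1,\ldots,\phi_N$. So Theorem \ref{sub} applies to each of the finitely many families $(\cB_v)_{v\in S}$ of admissible bases. If $P$ lies in one of the exceptional subspaces, then $\bu$ is a zero of one of finitely many nonzero polynomials in $V$. Let $Z$ be the union of the zero sets of these polynomials and of $fg$. Subtracting $h([P])$ from both sides of the inequality in Theorem \ref{sub}, we get
\begin{equation}\label{schmidt}
-\frac1N\sum_{v\in S}\sum_{\phi\in\cB_v}\log|\phi(\bu)|_v-\sum_{v\notin S}\log\|P\|_v\leq\epsilon\,h([P])
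\end{equation}
for every $\bu\in\Gm^n(k)\setminus Z$ and \emph{every} family $(\cB_v)_{v\in S}$ of admissible bases.

Fix such a point $\bu$. For $v\in M_k$, order the monomials $\nu$ by the size of $|\nu(\bu)|_v$, breaking ties lexicographically. This order is preserved by multiplication. Let $\mu_v$ be the largest monomial occurring in $f$ or $g$, and put
$$\ell_v=\log|\mu_v(\bu)|_v,\qquad\gamma_v=\log\max\{|f(\bu)|_v,|g(\bu)|_v\}.$$
By the triangle inequality (ultrametric for finite $v$),
\begin{equation}\label{triangle}
\gamma_v-c_v\leq\ell_v\leq d\lambda_v(\bu),
\end{equation}
where the constants $c_v\geq0$ depend only on the coefficients of $f$ and $g$, and vanish for all but finitely many $v$. Below, $O(1)$ is independent of $\bu$.

We first bound $P$. Each $\phi_j$ lies in $f\cM\cup g\cM$, and $\gamma_v\leq\gamma_v^-+d\lambda_v(\bu)+c_v$ by \eqref{triangle}. Therefore, at every place,
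\begin{equation}\label{outside}
\log\|P\|_v\leq\gamma_v+(m-d)\lambda_v(\bu)\leq\gamma_v^-+m\lambda_v(\bu)+c_v.
\end{equation}
In particular $h([P])\leq mh(\bu)+O(1)$.

Next, for $v\in S$, let $\cB_v$ be the basis given by Lemma \ref{basis} for the order above, with $f$ and $g$ interchanged if $\mu_v$ does not occur in $f$. The product of its elements is $w/\mu_v^b$ times $N$ factors, each equal to $f$ or $g$. Using \eqref{count} and \eqref{triangle}, we find
\begin{equation}\label{inside}
\begin{aligned}
\frac1N\sum_{\phi\in\cB_v}\log|\phi(\bu)|_v&\leq\gamma_v-\frac bN\,\ell_v+\frac1N\log|w(\bu)|_v\\
&\leq\gamma_v-\ell_v+\frac{2nd^2}{m+1}\,\lambda_v(\bu)+\frac1N\log|w(\bu)|_v.
\end{aligned}
\end{equation}
The monomial $w$ does not depend on $v$, so the product formula gives
\begin{equation}\label{monomial}
\frac1N\sum_{v\in S}\log|w(\bu)|_v=\frac1N\sum_{v\notin S}\log|w(1/\bu)|_v\leq m\sum_{v\notin S}\lambda_v(1/\bu).
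\end{equation}

Substituting \eqref{outside}, \eqref{inside} and \eqref{monomial} into \eqref{schmidt} yields
\begin{equation}\label{final}
\sum_{v\in S}(\ell_v-\gamma_v)-\sum_{v\notin S}\gamma_v^-\leq\Bigl(\frac{2nd^2}{m+1}+\epsilon m\Bigr)h(\bu)+m\,h_{\bar S}(\bu)+O(1).
\end{equation}
Since $\ell_v-\gamma_v\geq-c_v$, the left side is at least $\log\gcd_{\bar S}(f(\bu),g(\bu))-O(1)$. If $f$ or $g$ is nonzero at the origin, then the monomial $1$ occurs in it, so $\ell_v\geq0$. In that case
$$\ell_v-\gamma_v\geq\max\{-c_v,-\gamma_v\}\geq-\gamma_v^--c_v,$$
and the left side of \eqref{final} is at least $\log\gcd(f(\bu),g(\bu))-O(1)$.

By \eqref{choice}, the asserted inequalities follow once $h(\bu)$ is large enough. By Northcott's theorem only finitely many points remain, and we add them to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{eps}]
Apply Theorem \ref{param} with $m=\lceil2d\sqrt{n/\delta}\,\rceil\geq2d$. For $\bu\in\Gm^n(k)_{S,\delta}$, its bound is at most $(2nd^2/m+m\delta)h(\bu)$, and
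$$\frac{2nd^2}{m}+m\delta\leq d\sqrt{n\delta}+2d\sqrt{n\delta}+\delta\leq4d\sqrt{n\delta}.$$
This proves Theorem \ref{main}. For the corollary, choose $\delta\in(0,1)$ with $4dn\sqrt{n\delta}\leq\epsilon$, and use $h(\bu)\leq n\max_ih(u_i)$.
\end{proof}

\begin{Rem}
Theorem \ref{levin} follows from Corollary \ref{eps} in the usual way. Choose $k$ and $S$ so that $f,g$ are defined over $k$ and the points of $\Gamma$ have $S$-unit coordinates. Then $h_{\bar S}$ vanishes on $\Gamma$. By Laurent's theorem \cite{La}, $\Gamma\cap Z$ is covered by finitely many translates of algebraic subgroups, each translate being contained in $Z$.
\end{Rem}

\begin{Rem}
We have not improved the exponent of $\delta$. Under a transversality hypothesis, Vojta's conjecture gives a bound linear in $\delta$; see \cite{Si} and \cite[Remark 3.8]{Xi}. A very recent preprint \cite{OA} addresses that conjecture itself. We have not examined it, and nothing above depends on it.
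\end{Rem}

\begin{thebibliography}{BCZ03}

\bibitem[BCZ03]{BCZ}
Y.~Bugeaud, P.~Corvaja, and U.~Zannier, \emph{An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$}, Math. Z. \textbf{243} (2003), 79--84.

\bibitem[BG06]{BG}
E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, New Mathematical Monographs, vol.~4, Cambridge University Press, 2006.

\bibitem[CZ03]{CZ03}
P.~Corvaja and U.~Zannier, \emph{On the greatest prime factor of $(ab+1)(ac+1)$}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1705--1709.

\bibitem[CZ05]{CZ05}
P.~Corvaja and U.~Zannier, \emph{A lower bound for the height of a rational function at $S$-unit points}, Monatsh. Math. \textbf{144} (2005), 203--224.

\bibitem[GW20]{GW}
N.~Grieve and J.~T.-Y. Wang, \emph{Greatest common divisors with moving targets and consequences for linear recurrence sequences}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8095--8126.

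\bibitem[HL03]{HL}
S.~Hern\'andez and F.~Luca, \emph{On the largest prime factor of $(ab+1)(ac+1)(bc+1)$}, Bol. Soc. Mat. Mexicana (3) \textbf{9} (2003), 235--244.

\bibitem[Lau84]{La}
M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[Lev19]{Le}
A.~Levin, \emph{Greatest common divisors and Vojta's conjecture for blowups of algebraic tori}, Invent. Math. \textbf{215} (2019), 493--533.

\bibitem[Luc05]{Lu}
F.~Luca, \emph{On the greatest common divisor of $u-1$ and $v-1$ with $u$ and $v$ near $S$-units}, Monatsh. Math. \textbf{146} (2005), 239--256.

\bibitem[LW20]{LW}
A.~Levin and J.~T.-Y. Wang, \emph{Greatest common divisors of analytic functions and Nevanlinna theory on algebraic tori}, J. Reine Angew. Math. \textbf{767} (2020), 77--107. Numbering as in arXiv:1903.03876.

\bibitem[Nou26]{No}
A.~Noubissie, \emph{On quantitative aspects of ideal membership certificate and GCD inequality for polynomials evaluated at almost units}, arXiv:2611.11341.

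\bibitem[Ope26]{OA}
OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026, as cited in arXiv:2612.21341.

\bibitem[Sil05]{Si}
J.~H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. \textbf{145} (2005), 333--350.

\bibitem[WX26]{WX}
J.~T.-Y. Wang and Z.~Xiao, \emph{Families of unit equations and exponential Diophantine problems via integral points}, arXiv:2604.26497.

\bibitem[WY21]{WY}
J.~T.-Y. Wang and Y.~Yasufuku, \emph{Greatest common divisors of integral points of numerically equivalent divisors}, Algebra Number Theory \textbf{15} (2021), 287--305.

\bibitem[Xia21]{Xi}
Z.~Xiao, \emph{Greatest common divisors for polynomials in almost units and applications to linear recurrence sequences}, arXiv:2110.01751.

\end{thebibliography}

\end{document}
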